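# The AJ conjecture for the Teichmüller TQFT holds for all twist knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen and Malusà conjectured that the Jones function of the Teichmüller TQFT is annihilated by the non-homogeneous $\hat A$-polynomial of the coloured Jones polynomial. They proved this for $4_1$ and $5_2$. We prove it for every hyperbolic twist knot, with an explicit operator and without computer elimination. We also prove that, for small $b$, the Jones function of every FAMED triangulation has a non-zero annihilator.

## 1. Introduction

Put $v=q^{1/2}$, $\mathcal R=\mathbb Z[v^{\pm1},Q^{\pm1}]$ and $\mathcal A=\mathbb Q(v,Q)\langle E\rangle$, where $EQ=qQE$. Every left ideal of $\mathcal A$ is principal. We normalise generators to have coprime coefficients in $\mathcal R$, and compare them up to units of $\mathcal R$.

Let $J_K(n)$ be the coloured Jones polynomial of a knot $K$, equal to $1$ for the unknot. On sequences, $E$ shifts $n$ by $1$ and $Q$ multiplies by $q^n$. The operator $\hat A^{\rm nh}_K$ generates the ideal of those $P$ for which $PJ_K$ is, for large $n$, a rational function of $v$ and $q^n$.

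The Teichmüller TQFT [AK1, AK2] gives a second object, the Jones function $\mathcal J_K(x)$. It depends on a parameter $b$ and an odd level $N$. The action of $E$ and $Q$ on it is recalled in §2.

**Conjecture** [AM]. For a hyperbolic knot $K$, the annihilator of $\mathcal J_K$ is non-zero. Its generator $\hat A^{\mathbb C}_K$ equals $\hat A^{\rm nh}_K$ up to a right factor in $Q$. At $q=1$, $E=L$, $Q=M^2$ it equals the $A$-polynomial $A_K(L,M)$, up to a factor in $M$.

Here $A_K$ does not include the abelian factor $L-1$.

### Previous results

- Andersen and Malusà [AM] proved the conjecture for $4_1$ and $5_2$ by computer elimination. I know of no other case.
- Ben Aribi, Guéritaud and Piguet-Nakazawa [BGP] computed $\mathcal J_K$ for all twist knots at $N=1$ and proved the volume conjecture for it.
- Ben Aribi and Wong [BW] constructed the Jones function of any FAMED triangulation. For geometric FAMED triangulations they showed that, *if* an annihilator exists, its classical limit is a multiple of the geometric factor of $A_K$.
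- For the coloured Jones polynomial of twist knots, Lê [Le] proved the usual AJ conjecture. Garoufalidis and Sun [GS] computed $\hat A^{\rm nh}$ for the twist knots $K_k$ with $-8\le k\le 11$.

### New results

**Theorem 1.** Let $K$ be the twist knot with $d\ge2$ half-twists, of either chirality, and let $N\geq 1$ be odd. There is an explicit operator $\hat A_K$ of order $d$, independent of $b$ and $N$, with the following properties.

- **(a)** $\mathcal J_K$ is entire, and $\hat A_K\mathcal J_K=0$ for every $b$ with $\operatorname{Re}b>0$.
- **(b)** $\hat A_K$ generates the annihilator of $\mathcal J_K$ for all $b$ outside a countable set. Thus $\hat A^{\mathbb C}_K=\hat A_K$.
- **(c)** $\hat A_K\cdot(Q-1)=\hat A^{\rm nh}_K$.
- **(d)** At $v=1$, $E=L$, $Q=M^2$, the operator $\hat A_K$ equals $A_K(L,M)$ up to a non-zero factor in $M$.

So the conjecture holds for all hyperbolic twist knots. A countable set must be excluded in (b), because $\mathcal A$ acts only when $v$ is transcendental. Part (c) also gives the Garoufalidis–Sun operator, and its order, for every twist knot.

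**Theorem 2.** Let $N=1$. For every FAMED triangulation there is a non-zero operator in $\mathbb Z[q,Q]\langle E\rangle$, independent of $b$, that annihilates its Jones function for all sufficiently small $b>0$.

This proves the first assertion of the conjecture, for small $b$, for the more than 42,000 knots of [BGW]. These include all hyperbolic knots with at most 12 crossings.

**Scope.** At $N=1$, the function in Theorem 1 is the Jones function of [BGP], as we check in §2. For $N>1$ I know of published formulas only for $4_1$ and $5_2$ [AMz]. We define $\mathcal J_K$ there by the same integral with the level-$N$ dilogarithm, and do not rederive it from the level-$N$ functor. For $5_2$ this is exactly the function of [AM].

**Method.** We construct one finite $q$-difference system that is solved both by the state integral and, modulo rational functions, by the coloured Jones polynomial. Eliminating the auxiliary unknowns gives an irreducible operator.

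## 2. The Jones functions of twist knots

### Notation

We follow the conventions of [AM]. A point is $x=(\xi,\nu)\in\mathbb C\times\mathbb Z/N$. The symbols $\operatorname{Re}x$ and $\operatorname{Im}x$ refer to $\xi$, and a complex number $\xi$ is identified with $(\xi,0)$. Integrals include the sum over $\mathbb Z/N$. For $\operatorname{Re}b>0$ put
$$c=\frac{i(b+b^{-1})}{2\sqrt N},\qquad \gamma=\operatorname{Im}c,\qquad \tau=\Big(-\frac{ib}{\sqrt N},1\Big),\qquad v=-e^{\pi i(b^2+1)/N},$$
$$X(x)=e^{2\pi b\xi/\sqrt N-2\pi i\nu/N},\qquad G(x)=e^{\pi i\xi^2-\pi i\nu(\nu+N)/N},\qquad \theta(x)=e^{2\pi ic\xi}.$$
The operator $E$ shifts $x$ by $\tau$, and $Q$ multiplies by $X(x)^{-1}$.

Let $\varphi$ be the level-$N$ quantum dilogarithm $\varphi_b$ of [AM]. It is a finite product of shifted and rescaled copies of Faddeev's function $\Phi_b$, and it equals $\Phi_b$ when $N=1$. We use the following standard facts [AK1, AK2, AMz].

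The function $\varphi$ is meromorphic in $(b,x)$. Its zeros are the points
$$\Big(-c-\frac{i(jb+kb^{-1})}{\sqrt N},\ j-k\Big),\qquad j,k\in\mathbb Z_{\ge0},$$
and its poles are their negatives. Moreover
$$\varphi(x+\tau)=(1+v^{-1}X(x))\varphi(x),\quad G(x+\tau)=v^{-1}X(x)G(x),\quad \theta(x+\tau)=-v\,\theta(x).\tag{1}$$
Finally, $\varphi(x)\varphi(-x)=\text{const}\cdot G(x)$, and $\varphi\to1$ as $\operatorname{Re}x\to-\infty$. Write $a_+=\max(a,0)$. On horizontal strips, away from zeros and poles and locally uniformly in $b$, we therefore have
$$|\varphi(x)|\asymp e^{-2\pi(\operatorname{Re}x)_+\operatorname{Im}x}.\tag{2}$$

### Definition and convergence

Let $K_k$ be the twist knots in the notation of [GS], so that $K_{-1}=4_1$ and $K_2=5_2$. Put $\mathrm{Tw}_{2k}=K_{-k}$, and let $\mathrm{Tw}_{2k-1}$ be the mirror image of $K_k$. Then $\mathrm{Tw}_d$ has $d$ half-twists.

Fix $d\ge2$. Put $p=\lfloor d/2\rfloor-1$, $\epsilon=1/(8(p+1)^2)$ and $\kappa(z)=1/\varphi(z-c)$. Define $f_0=1$ and
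$$f_j(y)=\int_{\operatorname{Im}s=j\epsilon\gamma}\kappa(y-s)\,G(s)^2f_{j-1}(s)\,ds\qquad(1\le j\le p).\tag{3}$$
Then set
$$\chi(x)=\int_{\operatorname{Im}y=3\gamma/4}\Psi(x,y)f_p(y)\,dy,\tag{4}$$
where
$$\Psi(x,y)=\varphi(y)\varphi(y+x)\varphi(y-x)\cdot\begin{cases}G(x)^{-3}\theta(y)^{-2}&d\text{ even},\\ G(x)G(y)^{-1}&d\text{ odd}.\end{cases}$$

**Lemma 3.** These integrals converge absolutely for $|\operatorname{Im}x|<\gamma/4$. The function $\chi$ extends holomorphically to all $(b,x)$ with $\operatorname{Re}b>0$.

*Proof.* Put $\sigma_j=j(j+1)\epsilon$, so that $0\le\sigma_j<1/8$. We claim that on closed substrips of $j\epsilon\gamma<\operatorname{Im}y<7\gamma/8$,
$$|f_j(y)|\le Ce^{-2\pi\gamma\sigma_j\operatorname{Re}y}.\tag{5}$$
By induction, $|G^2f_{j-1}|\le Ce^{-2\pi\gamma\sigma_j\operatorname{Re}s}$ on the contour in (3). For $z=y-s$, estimate (2) gives $|\kappa(z)|\le Ce^{-2\pi\gamma(\operatorname{Re}z)_+/8}$. So $\kappa(z)e^{2\pi\gamma\sigma_jz}$ decays exponentially at both ends for $j\geq1$, and (5) follows.

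On $\operatorname{Im}y=3\gamma/4$, estimate (2) gives
$$|\Psi|\le Ce^{2\pi\gamma(a\operatorname{Re}y-\frac94(\operatorname{Re}y)_+)},$$
with $a=2$ for even $d$ and $a=3/4$ for odd $d$. In both cases
$$|\Psi f_p|\le Ce^{-2\pi\gamma|\operatorname{Re}y|/4}.\tag{6}$$

The poles of $s\mapsto\kappa(y-s)$ lie in an upward cone with vertex $y$. Pushing a compact part of the contour downwards therefore continues $f_j$, inductively, to the half-plane $\operatorname{Im}y<7\gamma/8$. The estimates on the tails remain valid.

Similarly, the poles of $\Psi$ in $y$ lie in upward cones with vertices $c$ and $c\pm x$. The bound (6) holds for large $|\operatorname{Re}y|$, locally uniformly in $x$. The same deformation therefore continues $\chi$ to all $x$.

The convergence conditions are open. By Cauchy's theorem the contours can thus be kept fixed as $b$ varies slightly, which gives holomorphy in $b$. ∎

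For $K=\mathrm{Tw}_d$ put $\chi_K=\chi$. For its mirror image put $\chi_K=\chi^*$, where
$$F^*(b;\xi,\nu)=\overline{F(\bar b;-\bar\xi,\nu)}.$$
The function $\chi$ is even. So for $N=1$ and real $b,x$, the operation $*$ is complex conjugation, which is the effect of reversing the orientation. Define
$$\mathcal J_K=\theta\,\chi_K .$$
We have $G^*=G^{-1}$ and $\varphi^*(x)=1/\varphi(-x)$. Hence $\mathcal J_{K_2}$ is the function of [AM] for $5_2$, and our normalisation and labelling of chiralities agree with theirs.

Let $\iota$ be the automorphism of $\mathcal A$ given by $v\mapsto v^{-1}$, $Q\mapsto Q^{-1}$, $E\mapsto E$. The definitions give
$$(PF)^*=\iota(P)F^*.\tag{7}$$

### Comparison with [BGP]

Let $N=1$, $\varsigma=(-1)^d$ and $z_j=y_j+\dots+y_p+\varsigma y_U$. Write $\doteq$ for equality up to a non-zero constant and an integer power of $\theta(x)$; the latter only rescales $E$ by a power of $-v$. With the quadratic form written out, the Jones function of [BGP, §5 and §8] is
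$$J(x)\doteq\int\prod_{j=1}^p\frac{e^{2\pi iz_j^2+4\pi ic(p+1-j)z_j}}{\Phi_b(y_j)}\;\Phi_b(y_W)\,e^{-2\pi iy_W(\varsigma y_U+x+c)}\;\Xi\;dy_1\cdots dy_p\,dy_U\,dy_W,$$
where
$$\Xi=\begin{cases}e^{2\pi i(y_U^2+xy_U-x^2+3cy_U)}\,\Phi_b(x-y_U)/\Phi_b(y_U)&d\text{ even},\\ e^{2\pi i(x^2-xy_U-cy_U)}\,\Phi_b(y_U)\Phi_b(y_U+x)&d\text{ odd}.\end{cases}$$
The contours are horizontal and the integral converges absolutely.

Put $y=s_{p+1}=-\varsigma y_U$ and $s_j=-z_j-(p+1-j)c$. The product over $j$ becomes a constant times $\prod_j G(s_j)^2\kappa(s_{j+1}-s_j)$. Integrate over $y_W$ using
$$\int\Phi_b(w)e^{2\pi iwt}\,dw=\text{const}\cdot e^{-\pi it^2}\Phi_b(t+c)$$
from [AK1], with $t=y-x-c$. For even $d$, also apply the inversion relation to $\Phi_b(-y)$. The remaining factors become $\doteq\Psi(x,y)$.

By (2), the heights of convergent horizontal contours are cut out by linear inequalities. So Cauchy's theorem moves their contours to ours, and $J\doteq\chi$.

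## 3. A $q$-difference system

Define $S_k$ for $k\in\mathbb Z$ by $S_0=1$, $S_1(h)=h$ and $S_{k+1}=hS_k-S_{k-1}$. Then $S_{-k}=-S_{k-2}$. Define an $\mathcal R$-linear map $\mathcal H$ of $\mathcal R[Y]$ by
$$\mathcal H(Y^j)=Y^{j+1}+Y^{j-1}-q^{-j}Y^{j-1}\prod_{a\in\{1,Q,Q^{-1}\}}(1-aY/v).\tag{8}$$
With $t=Q+Q^{-1}$, this map is characterised by
$$\mathcal H(1)=v^{-3}Y^2+\Big(1-\frac{1+t}{q}\Big)Y+\frac{1+t}{v},\qquad q\,\mathcal HY-Y\mathcal H=(q-1)(Y^2+1).\tag{9}$$

For $r\in\mathbb Z$ put
$$\rho_r(Y)=S_r(\mathcal H)(1)-S_{r-1}(\mathcal H)(Y)=\sum_j\rho_{r,j}Y^j .$$
The map $\mathcal H$ raises degrees by $2$ and multiplies leading coefficients by units. So $\rho_r$ has unit leading coefficient. Its degree is $d=2r$ for $r>0$ and $d=2|r|-1$ for $r<0$. This $d$ is the number of half-twists of $K_{-r}$.

For $r\ne0$, let $\Sigma_r$ be the following system in unknowns $u_0,\dots,u_d$:
$$\sum_{j=0}^d\rho_{r,j}u_j=0,\qquad Eu_j-vQ\,Eu_{j+1}=qQ^2(vQ\,u_j-u_{j+1})\quad(0\le j<d).$$

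Let $C(Q)$ be the $d\times d$ matrix whose $j$-th row, for $0\le j<d$, lists the coefficients of $Y^{j+1}$ modulo $\rho_r$. Define
$$\Lambda(Q)=qQ^2\big(1-vQ\,C(qQ)\big)^{-1}\big(vQ-C(Q)\big),$$
$$\ell_0=(1,0,\dots,0),\qquad \ell_{i+1}(Q)=\ell_i(qQ)\,\Lambda(Q),$$
$$P_r=\sum_{i=0}^d(-1)^i\det(\ell_0,\dots,\widehat{\ell_i},\dots,\ell_d)\,E^i.\tag{10}$$

**Proposition 4.** The operator $P_r$ is well defined, has order $d$, and is irreducible in $\mathcal A$. Every solution of $\Sigma_r$ in a left $\mathcal A$-module satisfies $P_ru_0=0$. At $v=1$, $E=-L$, $Q=M^2$, it is a non-zero $\mathbb Q(M)$-multiple of $A_{K_{-r}}$.

*Proof. Step 1: the classical limit.* Put $W=Q(L+Q)^2$ and
$$U=(Q^2+1)L^2+(-Q^4+2Q^3+2Q^2+2Q-1)L+Q^4+Q^2.$$
Hoste and Shanahan [HS] proved that $A_k=A_{K_k}$ is irreducible for $k\ne0$, and that, with $Q=M^2$,
$$A_0=1,\quad A_{-1}=U-(L+Q)(L+Q^3),\quad A_1=L+Q^3,\quad A_2=U(L+Q^3)-Q^2(L+Q)^3.$$
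The remaining polynomials are given by $A_{\pm(k+1)}=UA_{\pm k}-W^2A_{\pm(k-1)}$.

At $v=1$, the map $\mathcal H$ is multiplication by $h=Y^2-tY+1+t$. So $\rho_r$ becomes $\rho^0_r=S_r(h)-S_{r-1}(h)Y$. Make the Möbius substitution
$$Y=\frac{L+Q^3}{Q(L+Q)},\qquad\text{that is,}\qquad L=\frac{Q^2(Y-Q)}{1-QY}.\tag{11}$$
Expanding gives $Wh=U$. Comparing the recursions and the four initial values, we obtain
$$A_{-r}=Q^{|r|}(L+Q)^d\rho_r^0(Y).$$

At $Y=Q^{-1}$ we have $h=t$ and $\rho_r^0=Q^r\ne0$. So $A_{-r}$ has degree $d$ in $L$. It follows that $\Bbbk=\mathbb Q(Q)[Y]/(\rho_r^0)$ is a field of degree $d$ over $\mathbb Q(Q)$. It is generated by $L$, whose minimal polynomial is proportional to $A_{-r}$.

*Step 2: elimination.* Let $\mathcal O\subset\mathbb Q(v,Q)$ be the local ring at $v=1$. The substitution $Q\mapsto qQ$ preserves $\mathcal O$ and is trivial on its residue field $\mathbb Q(Q)$.

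Identify row vectors over $\mathbb Q(Q)$ with $\Bbbk$, using the basis $Y^j$. Then $C$ reduces to multiplication by $Y$. So $1-vQC(qQ)$ is invertible over $\mathcal O$. By (11), $\Lambda$ reduces to multiplication by $-L$, and $\ell_i$ reduces to $(-L)^i$.

Hence $\ell_0,\dots,\ell_{d-1}$ is a basis over $\mathcal O$, and the leading coefficient of $P_r$ is a unit of $\mathcal O$. By Cramer's rule, the coefficients of $P_r$ give the linear relation among $\ell_0,\dots,\ell_d$. This proves the claims about the order and the classical limit.

For a solution of $\Sigma_r$, put $\mathbf u=(u_0,\dots,u_{d-1})^{\mathsf T}$. The first equation says $(u_1,\dots,u_d)^{\mathsf T}=C\mathbf u$. The others then say $E\mathbf u=\Lambda\mathbf u$. So $E^iu_0=\ell_i\mathbf u$, and $P_ru_0=0$.

*Step 3: irreducibility.* We argue as in [GS, AM]. The least $(v-1)$-adic valuation of the coefficients is additive on products in $\mathcal A$, because $\mathbb Q(Q)[E]$ is a domain. So any factorisation of $P_r$ can be rescaled to have coefficients in $\mathcal O$. The leading coefficient of $P_r$ is a unit, so reduction preserves the orders of both factors. Since $A_{-r}$ is irreducible, one factor has order $0$. ∎

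Put $P_K=P_r$ for $K=K_{-r}$, and $P_K=\iota(P_r)$ for its mirror image. **The operator $\hat A_K$ is obtained from $P_K$ by substituting $E\mapsto -E/v$ and normalising.**

## 4. The coloured Jones polynomial solves the system

Write $(a)_k=\prod_{i=0}^{k-1}(1-aq^i)$, with $1/(q)_k=0$ for $k<0$. For $j\in\mathbb Z$ and $k\ge0$ put
$$\psi_j(k)=\frac{(q)_k}{(q)_{k+j+1}(q)_{k-j}},\qquad w_j=v^{2j+1},\qquad \alpha_j=(-1)^jq^{(\frac12-r)j(j+1)},$$
and put $\psi_j(-1)=0$. On finitely supported sequences $F(k)$, $k\ge0$, define the functionals
$$\mu_j(F)=\sum_{k\ge0}q^k\psi_j(k)F(k),\qquad \lambda=-v\sum_{j\ge0}\alpha_j(w_j-w_j^{-1})\mu_j .$$
Put $\tilde J_K(n)=(-v)^{-n}(q^n-1)J_K(n)$ and
$$\Theta(n,k)=(-v)^{-n}(q^n-1)(q^{1-n})_k(q^{1+n})_k .$$
The Habiro–Masbaum formula [Ma], in the form given in [GS, §2], says that $\tilde J_{K_{-r}}(n)=\lambda(\Theta(n,\cdot))$ for $n\ge1$.

Let $\mathcal M$ be the $\mathcal A$-module of germs at $n=\infty$ of $\mathbb Q(v)$-valued sequences, modulo the submodule $(-v)^{-n}\mathbb Q(v,q^n)$.

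**Proposition 5.** The annihilator of $\tilde J_K$ in $\mathcal M$ is $\mathcal AP_K$.

*Proof.* Mirroring replaces $\tilde J_K(n;v)$ by $-\tilde J_K(n;v^{-1})$, so we may assume $K=K_{-r}$.

Let $z$ be multiplication by $q^{k+1}$, and let $T$ be the shift $k\mapsto k+1$. Put
$$\Delta=z^{-1}(1-T),\qquad Y=v\Delta,\qquad H=v^{-1}\big(q+z+q(1-z)\Delta\big).$$
These operators commute with $E$ and $Q$. We show that $u_j=\lambda(Y^j\Theta)$ solves $\Sigma_r$ in $\mathcal M$.

*Step 1: the kernel.* From $\Delta z=1-q+qz\Delta$ we obtain $qHY-YH=(q-1)(Y^2+1)$. Since $T\Theta=(1-tz+z^2)\Theta$, we have
$$\Delta\Theta=(t-z)\Theta,\qquad \Delta^2\Theta=\big(q-1+(t-z)(t-qz)\big)\Theta .$$
Hence $vH\Theta=\big(\Delta^2+(q-1-t)\Delta+1+t\big)\Theta$. By (9) and induction on $j$, it follows that $HY^j\Theta=\mathcal H(Y^j)\Theta$. Therefore
$$\rho_r(Y)\Theta=\big(S_r(H)-S_{r-1}(H)Y\big)\Theta.\tag{12}$$

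The definition of $\Theta$ gives $(qQ-z)E\Theta=v(1-Qz)\Theta$. Also $\Delta E\Theta=(qQ+(qQ)^{-1}-z)E\Theta$. Thus
$$(1-vQY)E\Theta=-qQ(qQ-z)E\Theta=qQ^2(vQ-Y)\Theta .$$
Applying $\lambda\circ Y^j$ gives the equations of $\Sigma_r$ that involve $E$.

*Step 2: the functional.* Explicitly,
$$(vHF)(k)=(q^{k+1}+q^{-k})F(k)-q^{-k}(1-q^{k+1})F(k+1).$$
For $k\ge0$ we have $(1-q^k)\psi_j(k-1)=(1-q^{k+j+1})(1-q^{k-j})\psi_j(k)$. Together these give $\mu_j\circ H=(w_j+w_j^{-1})\mu_j$.

The substitution $j\mapsto-1-j$ fixes $\mu_j$, inverts $w_j$ and negates $\alpha_j$. Since $(w-w^{-1})S_i(w+w^{-1})=w^{i+1}-w^{-i-1}$, we get
$$\lambda\circ S_i(H)=-v\sum_{j\in\mathbb Z}\alpha_jw_j^{i+1}\mu_j .$$
Moreover $\mu_j(YF)=v^{-1}\sum_k(\psi_j(k)-\psi_j(k-1))F(k)$. So the coefficient of $F(k)$ in $\lambda\big((S_r(H)-S_{r-1}(H)Y)F\big)$ is
$$v^r\sum_{j\in\mathbb Z}(-1)^jq^{-rj^2+j(j+1)/2}\Big[(1-q^{k+j+1})\psi_j(k)-\psi_j(k-1)\Big].$$
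For $k=0$ the bracket is $\delta_{j,0}$. For $k\ge1$ it equals
$$\frac{q^k(q)_{k-1}(q^{-j}-1)}{(q)_{k+j}(q)_{k-j}},$$
so the summand is odd in $j$ and the sum vanishes. By (12),
$$\sum_j\rho_{r,j}u_j=v^r\Theta(n,0)=v^r(-v)^{-n}(q^n-1),$$
which is zero in $\mathcal M$.

*Step 3: minimality.* Proposition 4 now gives $P_r\tilde J_K=0$ in $\mathcal M$. Since $K$ is alternating and non-trivial, the breadth of $J_K(n)$ grows quadratically in $n$ [Le]. For a rational function of $v$ and $q^n$ it grows at most linearly. So $\tilde J_K\ne0$ in $\mathcal M$. The left ideal $\mathcal AP_r$ is maximal because $P_r$ is irreducible, so it is the whole annihilator. ∎

## 5. The state integral solves the system

**Proposition 6.** After clearing denominators, $P_K\chi_K=0$ for every $b$ with $\operatorname{Re}b>0$.

*Proof.* By (7) we may take $K=\mathrm{Tw}_d$. By Lemma 3 and analytic continuation, it suffices to treat small real $b>0$ with $v$ transcendental.

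On functions of the integration variable, let $T$ be the shift by $\tau$, and let $X$ act by multiplication. Then $TX=q^{-1}XT$.

We will insert a number of operators $X^{\pm1}$, $T^{\pm1}$ that is bounded in terms of $d$. Each changes heights and exponential rates by $O(b)$. For $|\operatorname{Im}x|<\gamma/8$, all margins in the proof of Lemma 3 are fixed positive multiples of $\gamma\ge1/(2b\sqrt N)$. So for small $b$ all the integrals below converge absolutely, and Cauchy's theorem lets us shift integration variables by $\pm\tau$.

*Step 1: an equation for $f_p$.* Write (3) as $f_j=Df_{j-1}$. By (1),
$$G(s-\tau)^2=q^{-1}X(s)^{-2}G(s)^2,\qquad \kappa(y-s-\tau)=\Big(1-\frac{X(y)}{X(s)}\Big)\kappa(y-s).$$
These give, respectively,
$$T^{-1}D=q^{-1}DX^{-2}T^{-1},\qquad X^{-1}(1-T^{-1})D=DX^{-1}.$$
Consequently $XD=(1-T^{-1})DX=D(X-X^{-1}T^{-1})$. For $H_0=X+X^{-1}(1-T^{-1})$ we obtain
$$H_0D=DH_0,\qquad (H_0-X)D=DX^{-1}.\tag{13}$$
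The first identity is a form of the commutation of a Dehn twist with the length operator in quantum Teichmüller theory [Ka].

We claim that
$$S_{j+1}(H_0)f_j=X\,S_j(H_0)f_j.\tag{14}$$
For $j=0$ this says $H_01=X$, which is clear. Suppose $X^{-1}S_j(H_0)f_{j-1}=S_{j-1}(H_0)f_{j-1}$. Applying $D$ and using (13) gives $(H_0-X)S_j(H_0)f_j=S_{j-1}(H_0)f_j$. This is (14).

Put $\lambda(F)=\int Ff_p\,dy$, on the contour of (4). The transpose of $-H_0$ is
$$H=-X-X^{-1}(1-qT).$$
Since $S_k(-h)=(-1)^kS_k(h)$, equation (14) gives
$$\lambda\big((S_{p+1}(H)+S_p(H)X)F\big)=0\qquad\text{for }F=\Psi\text{ and }F=X^{-1}\Psi.\tag{15}$$

*Step 2: even $d$.* Put $Y=-X$ and $r=p+1$. Then $H=Y+Y^{-1}(1-qT)$ and $TY=q^{-1}YT$. By (1),
$$qT\Psi=\prod_{a\in\{1,Q,Q^{-1}\}}(1-aY/v)\,\Psi,\qquad (1-vQY)E\Psi=qQ^2(vQ-Y)\Psi .$$
The first identity and (8) give $HY^j\Psi=\mathcal H(Y^j)\Psi$.

Put $u_j=\lambda(Y^j\Psi)$. These functions are entire, by the argument of Lemma 3. Equation (15) with $F=\Psi$ is the first equation of $\Sigma_r$. The second identity above gives the other equations. So $P_r\chi=0$ by Proposition 4.

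*Step 3: odd $d$.* Put $Y=-X^{-1}$ and $r=-p-2$. Then $H=Y^{-1}+Y(1-qT)$ and $TY=qYT$. By (1),
$$qT\Psi=Y^{-2}\prod_{a\in\{1,Q,Q^{-1}\}}(1-avY)\,\Psi,\qquad \Big(1-\frac Y{vQ}\Big)E\Psi=\frac1{qQ^2}\Big(\frac1{vQ}-Y\Big)\Psi .$$
Hence $HY^j\Psi=\iota(\mathcal H(Y^j))\Psi$, where $\iota$ acts on coefficients.

Take $F=Y\Psi$ in (15), and note that
$$S_{p+1}(H)Y-S_p(H)=S_r(H)-S_{r-1}(H)Y.$$
It follows that $u_j=\lambda(Y^j\Psi)$ solves the system $\iota(\Sigma_r)$. So $\iota(P_r)\chi=0$. ∎

## 6. Non-vanishing

**Proposition 7.** For small $b>0$, the function $\chi$ is not identically zero.

*Proof. Step 1: $f_p\not\equiv0$.* We show $f_j\not\equiv0$ by induction. Write $f_1(y)=\int\kappa(z)G(y-z)^2dz$ and expand the Gaussian. On a horizontal line, $G(y)^{-2}f_1(y)$ is then the Fourier transform of a non-zero integrable function on $\mathbb R\times\mathbb Z/N$, composed with multiplication by $2$. As $N$ is odd, $f_1\not\equiv0$.

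For $j\ge2$, the function $e^{2\pi\gamma\sigma_jy}f_j(y)$ is the convolution, along horizontal lines, of
$$\kappa_j(z)=e^{2\pi\gamma\sigma_jz}\kappa(z)\qquad\text{and}\qquad F_j(s)=e^{2\pi\gamma\sigma_js}G(s)^2f_{j-1}(s).$$
By Cauchy's theorem, a small change of $\epsilon$ does not change $f_{j-1}$. So (5) holds for $f_{j-1}$ with all exponents near $\sigma_{j-1}$, and $F_j$ is integrable.

The function $\kappa_j$ decays exponentially, so its Fourier transform is real analytic. This transform does not vanish identically on any component of the dual group, because $\kappa(\xi,\nu)$ has a pole at $\xi=0$ only for $\nu=0$. Hence $F_j\not\equiv0$ implies $f_j\not\equiv0$.

*Step 2: the transform (4) is injective.* Put $k(x,y)=\varphi(y+x)\varphi(y-x)$. Up to a power of $G(x)$, we have $\chi(x)=\int k(x,y)g(y)\,dy$, with $g\not\equiv0$ by Step 1. By (2) and (6), on the contour,
$$|g(y)|\le Ce^{2\pi\gamma(\frac32(\operatorname{Re}y)_+-\frac14|\operatorname{Re}y|)}.$$
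Suppose $\chi\equiv0$.

The function $X$ maps the contour bijectively onto $N$ rays, which cut $\mathbb C$ into sectors of angle $2\pi/N$. Let $y_0$ satisfy $-\gamma/2<\operatorname{Im}y_0<-\gamma/4$. Since $2\pi b\gamma/\sqrt N=\pi(1+b^2)/N$, the points $X_0=X(y_0)$ avoid the rays and fill an open subset of each sector. Put
$$R(x)=\int\frac{k(x,y)g(y)}{X(y)-X_0}\,dy .$$

On the strip $|\operatorname{Im}x|\le\gamma/16$, estimate (2) gives $|k(x,y)|\le Ce^{-2\pi\gamma\frac{11}8(\operatorname{Re}y)_+}$, uniformly in $x$. Here we used $(a+a')_++(a-a')_+\ge2a_+$. So $R$ is bounded and holomorphic on this strip. On the same strip $k(x,y_0)$ has no zeros or poles. By (2), it tends to infinity as $|\operatorname{Re}x|\to\infty$.

By (1),
$$\big(1+vQX(y)\big)\,k(x+\tau,y)=\Big(1+\frac{X(y)}{vQ}\Big)k(x,y).$$
Integrate this against $g/(X-X_0)$ and use $\chi\equiv0$. We find that $R$ satisfies the same equation as $k(\cdot,y_0)$.

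So $R/k(\cdot,y_0)$ has period $N\tau=(-ib\sqrt N,0)$, which is shorter than the width of the strip. It is also bounded and tends to zero at both ends. By Liouville's theorem, $R\equiv0$.

Now take $x=0$. The Cauchy transform of the finite measure $X_*\big(k(0,y)g(y)\,dy\big)$ vanishes on an open subset of each sector, and therefore everywhere off the rays. A measure is a constant multiple of the distributional $\bar\partial$-derivative of its Cauchy transform, so this measure is zero. Thus $g\equiv0$, a contradiction. ∎

## 7. Proof of Theorem 1

Conjugation by $\theta(x)$ and conjugation by $(-v)^n$ both send $E$ to $-E/v$. So (a) follows from Lemma 3 and Proposition 6. Part (d) follows from Proposition 4, since mirroring inverts $M$ in the $A$-polynomial.

By Lemma 3 and Proposition 7, the values of $b$ with $\mathcal J_K\equiv0$ form a discrete set. Exclude these, and the countably many $b$ for which $v$ is algebraic. For every other $b$, the annihilator is a proper left ideal that contains the maximal left ideal $\mathcal A\hat A_K$. This proves (b).

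By Proposition 5, $\hat A_K\cdot(Q-1)$ generates the ideal that defines $\hat A_K^{\rm nh}$. To prove (c) it remains to show that its coefficients are coprime. Write $\hat A_K=\sum_i a_iE^i$, so that these coefficients are $a_i\,(q^iQ-1)$.

Suppose that a prime of $\mathcal R$ divides them all. The $a_i$ are coprime, so this prime is $q^jQ-1$ for some $j$. It divides $a_i$ for $i\ne j$ and does not divide $a_j$. Take $N=1$ and evaluate $\hat A_K\mathcal J_K=0$ at $x=-j\tau$, where $Q=q^{-j}$. Since $\mathcal J_K$ is entire, we get
$$a_j(v,q^{-j})\,\mathcal J_K(0)=0 .$$
So $\mathcal J_K(0)=0$ whenever $v$ is transcendental. This contradicts the theorem of [BGP] that, with $\hbar=(b+b^{-1})^{-2}$,
$$\lim_{\hbar\to0^+}2\pi\hbar\log|J(0)|=-\operatorname{Vol}(S^3\setminus K).$$
This proves (c). ∎

**Example.** For $r=1$ we have $\rho_1=v^{-3}\big(Y^2-v(1+t)Y+q(1+t)\big)$. The operator $E^{-1}P_1$ is proportional to
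$$\Big(\frac Qv-\frac vQ\Big)E+(Q-Q^{-1})\big(Q^2-Q-q-q^{-1}-Q^{-1}+Q^{-2}\big)+\Big(vQ-\frac1{vQ}\Big)E^{-1}.$$
This gives the figure-eight operator of [AM] and [GS].

## 8. Proof of Theorem 2

In this section $N=1$ and $b>0$.

### The form of the Jones function

Take a FAMED triangulation with $n$ tetrahedra and Neumann–Zagier matrices $\mathbf A,\mathbf B$. By definition it carries an angle structure $(a,a',a'')$, the matrix $\mathbf B$ is invertible, and $\Gamma=\mathbf B^{-1}\mathbf A$ is a rational symmetric matrix. By [BW] and the inversion relation, its partition function is, up to a constant and a phase,
$$\int_{\operatorname{Im}y=\gamma(\mathbf 1-a/\pi)}e^{-\pi iy^{\mathsf T}\Gamma y+2\gamma\,y^{\mathsf T}w}\prod_{k=1}^n\Phi_b(y_k)\,dy,\qquad w=a''+\Gamma(a-\pi\mathbf 1).$$
By (2), the integrand is $O\big(\exp(-2\gamma\sum_k\min(a_k',a_k'')|\operatorname{Re}y_k|)\big)$.

The edge equations give $w=\pi w_0+\lambda\,\mathbf B^{-1}e_n$. Here $w_0$ is a fixed rational vector and $\lambda$ is the angular holonomy of the chosen peripheral curve. The Jones function $J(x)$ is obtained by dropping the term in $\lambda$ and integrating over a hyperplane on which $y^{\mathsf T}\mathbf B^{-1}e_n$ is constant. The variable $x$ is $2y^{\mathsf T}\mathbf B^{-1}e_n$ plus a rational multiple of $c$.

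We use only the following consequence. In suitable coordinates $z=(z_0,\dots,z_{n-1})$ with $z_0=x$, and up to a constant,
$$J(x)=\int F\,dz_1\cdots dz_{n-1},\qquad F(z)=e^{\pi i(\mathcal Q(z)+c\mathcal L(z))}\prod_{k=1}^n\Phi_b\big(L_k(z)+cr_k\big).$$
Here $\mathcal Q$ is a rational quadratic form, $\mathcal L$ and the $L_k$ are rational linear forms, and $r_k\in\mathbb Q$. There are $\delta>0$ and $\eta\in\mathbb R^n$, independent of $b$, such that $F$ is holomorphic on the tube $|\operatorname{Im}z-\gamma\eta|<\delta\gamma$. On this tube, locally uniformly in $x$,
$$F=O\big(e^{-\delta\gamma\sum_{i\ge1}|\operatorname{Re}z_i|}\big).\tag{16}$$

### A recurrence for the integrand

We use the counting argument of Wilf and Zeilberger [WZ]. Choose an integer $g>0$ such that $g\mathcal Q$, $g\mathcal L$, $gL_k$ and $gr_k$ have even integer coefficients. Let $E_i$ be the shift of $z_i$ by $-igb$, so that $E_0=E^g$. Put
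$$Q_i=e^{-2\pi bz_i/g},\qquad u=e^{\pi i(b^2+1)/g}.$$
Regard $u$ and $Q_0$ as indeterminates. Then $\mathbb K=\mathbb Q(u,Q_0)$ is a finite extension of $\mathbb Q(q,Q)$, since $q=u^{2g}$ and $Q=Q_0^g$.

Let $\mathbf j\in\{0,\dots,B\}^n$. By (1), the ratio $E^{\mathbf j}F/F$ is the product of three things:

- a power of $u$, up to sign;
- a monomial of degree $O(B)$ in the $Q_i$;
- factors $\big(1+v^{2l+1}e^{2\pi b(L_k+cr_k)}\big)^{\pm1}$ with $|l|=O(B)$, each pair $(k,l)$ occurring at most once.

Multiply all these ratios by the product of the $O(B)$ possible factors. They become Laurent polynomials over $\mathbb K$ in $Q_1,\dots,Q_{n-1}$ of degree $O(B)$. These lie in a space of dimension $O(B^{n-1})$, and there are $(B+1)^n$ of them. So for large $B$ there is a non-zero polynomial $P(E_0,\dots,E_{n-1})$, with coefficients in $\mathbb Z[u,Q_0]$, such that $PF=0$ for all $b$.

### Integration

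Setting $E_1=\dots=E_{n-1}=1$ in $P$ might give zero. We avoid this with a polynomial multiplier, as Wegschaider [We] does for sums. Write
$$P=\sum_{\mathbf m}P_{\mathbf m}(E_0)\prod_{i\ge1}(E_i-1)^{m_i},$$
and choose $\mathbf m$ of least total degree with $P_{\mathbf m}\ne0$. Multiply $PF=0$ by $z^{\mathbf m}=\prod_{i\ge1}z_i^{m_i}$ and integrate over $z_1,\dots,z_{n-1}$.

The shifts have size $O(b)$, while the tube has width at least $\delta/(2b)$. So for small $b$, the bound (16) and Cauchy's theorem move each $E_i-1$ onto $z^{\mathbf m}$ as $E_i^{-1}-1$. Shifting contours at small $b$ in this way goes back to Dimofte [Di, §5.6].

Every other multi-index $\mathbf m'$ occurring in $P$ has $m_i'>m_i$ for some $i$, so its term vanishes. The term of $\mathbf m$ leaves the non-zero constant $\mathbf m!\,(igb)^{|\mathbf m|}$. Hence $P_{\mathbf m}(E_0)J=0$.

Finally, $\mathbb K\langle E_0\rangle/\mathbb K\langle E_0\rangle P_{\mathbf m}$ is finite-dimensional over $\mathbb Q(q,Q)$. So the powers of $E_0$ are linearly dependent in it, and some non-zero element of $\mathbb Z[q,Q]\langle E^g\rangle$ is a left multiple of $P_{\mathbf m}$. This element annihilates $J$ for small $b$ with $u$ transcendental, and by continuity for all small $b$. ∎
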